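\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\title[Recovery of bandlimited functions by Gaussians]{A short proof of the
recovery theorem for\\ Gaussian interpolation of multidimensional\\
bandlimited functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{2020 Mathematics Subject Classification}: Primary 41A05,
Secondary 42C30}
\keywords{Gaussian interpolation, nonuniform sampling, Paley--Wiener spaces}

\begin{document}

\begin{abstract}
Let $Z\subset\R^d$ be a bounded measurable set containing the Euclidean ball
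$\delta B_2$, and suppose that the exponentials
$(e^{-i\la x_j,\cdot\ra}:j\in\N)$ form a Riesz basis for $L_2(Z)$. Every
square-integrable function $f$ with spectrum in $Z$ is interpolated at the
points $x_j$ by exactly one function of the form
$$
I_\lambda(f)(x)=\sum_{j\in\N}a_je^{-\lambda|x-x_j|^2},\qquad (a_j)\in\ell_2 .
$$
Bailey, Schlumprecht and Sivakumar proved that $I_\lambda(f)\to f$ in
$L_2(\R^d)$ and uniformly as $\lambda\to0^+$, provided that $Z\subset B_2$ is
convex and symmetric, $\delta>\sqrt{2/3}$, and the spectrum of $f$ lies in
$\beta B_2$ with $\beta<\sqrt{3\delta^2-2}$. We give a short, self-contained
proof, based on one orthogonal projection and the Cauchy--Schwarz inequality.
It applies to every $\delta>0$ and every $\beta\le\delta$, needs neither
convexity nor symmetry, and bounds the error by a constant multiple of
$e^{(\beta^2-\delta^2)/(4\lambda)}\|f\|_2$.
\end{abstract}

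\maketitle

\section{Introduction}\label{S:intro}

A bandlimited function is determined by its values on a sufficiently rich
discrete set, and it is natural to try to reconstruct it by interpolating
those values. For equally spaced samples on the line, Schoenberg's theory of
cardinal splines \cite{Sc} provides the model result: the spline interpolants
converge to the function as their degree grows. Translates of a Gaussian
behave in the same way, with the variance in the role of the degree.

Lyubarskii and Madych \cite{LM} extended the spline theorem to irregular
points whose exponentials form a Riesz basis on an interval, and Schlumprecht
and Sivakumar \cite{SS} did the same for Gaussians. The multidimensional
theorem which concerns us here is due to Bailey, Schlumprecht and Sivakumar
\cite[Theorem 3.6]{BSS}. Other kernels were subsequently treated by Ledford
\cite{Le1,Le2} and by Hamm \cite{Ha}, whose general theorem contains that of
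\cite{BSS}, with the same restriction on the bandwidth. The proof in
\cite{BSS} cuts the frequency space into dyadic shells, attaches an operator
to each shell, and inverts an operator built from the resulting series. The
same shell operators underlie \cite{Ha}.

The aim of this note is to prove the theorem without that apparatus. On the
Fourier side, Gaussian interpolation is an orthogonal projection in a weighted
$L_2$-space, so the error is orthogonal to all the exponentials. We use this
orthogonality twice: once against the expansion of the error itself, and once
against the interpolant. The projection also supplies the existence and
uniqueness of the interpolant, so no result on interpolation matrices is
needed. The conclusion is stronger than that of \cite{BSS}; a comparison is
made in the remarks which close Section \ref{S:interp}.

The ingredients have well-known antecedents. The description of a kernel
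interpolant as an orthogonal projection is the basic fact of native-space
theory \cite{We}. Step 1 of our proof is an inequality for functions which
vanish at the nodes, in the spirit of Madych and Potter \cite{MP}. Pesenson
\cite{Pe} used inequalities of that kind, together with variational splines,
to recover multivariate bandlimited functions from sufficiently dense samples;
see also \cite{Ma} for multivariate spline methods. Step 2 is the
order-doubling argument of spline theory, which Schaback \cite{Sb} adapted to
radial-basis functions. The translation argument leading to \eqref{E:weighted}
comes from \cite{LM,SS,BSS}. Our contribution is to note that the Riesz-basis
expansion gives the inequality of Step 1 in one line, uniformly in the
variance, and that this suffices for the whole theorem.

Section \ref{S:prelim} fixes notation. Section \ref{S:interp} introduces the
interpolants and states the main result, and Section \ref{S:proof} contains
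all the proofs.

\section{Preliminaries}\label{S:prelim}

We write $|x|$ for the Euclidean norm of $x\in\R^d$, $B_2$ for the closed unit
ball, and $m$ for Lebesgue measure. The symbol $\|\cdot\|_p$ stands for the
norm of $L_p(\R^d)$ or of $\ell_p$. The Fourier transform is normalized by
$$
\cF[g](u)=\int_{\R^d}g(x)e^{-i\la x,u\ra}\,dx,
$$
and is extended to $L_2(\R^d)$ as usual. If $g\in L_2(\R^d)$ and $\cF[g]$ is
integrable, we identify $g$ with its continuous representative
\begin{equation}\label{E:inversion}
g(x)=(2\pi)^{-d}\int_{\R^d}\cF[g](u)e^{i\la x,u\ra}\,du,\qquad x\in\R^d.
\end{equation}
Plancherel's theorem and \eqref{E:inversion} then give
\begin{equation}\label{E:norms}
\|g\|_2=(2\pi)^{-d/2}\|\cF[g]\|_2,\qquad
\|g\|_\infty\le(2\pi)^{-d}\|\cF[g]\|_1 .
\end{equation}
This applies in particular to the members of the \emph{Paley--Wiener space}
$$
PW_S=\{g\in L_2(\R^d):\cF[g]=0\text{ a.e. on }\R^d\setminus S\}
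$$
of a bounded measurable set $S$. Finally, for $\lambda>0$ the Gaussian
$g_\lambda(x)=e^{-\lambda|x|^2}$ satisfies
\begin{equation}\label{E:gauss}
\cF[g_\lambda](u)=(\pi/\lambda)^{d/2}e^{-|u|^2/(4\lambda)}.
\end{equation}

\section{Gaussian interpolants at Riesz-basis sequences}\label{S:interp}

From now on $\delta>0$, and $Z\subset\R^d$ is a bounded measurable set with
$\delta B_2\subset Z$. We fix a \emph{Riesz-basis sequence} $(x_j:j\in\N)$ for
$L_2(Z)$, and put
$$
e_j(u)=e^{-i\la x_j,u\ra},\qquad u\in\R^d.
$$
Thus (cf. \cite{Yo}) each element of $L_2(Z)$ is the sum of a series
$\sum_jc_je_j$ with $c=(c_j)\in\ell_2$, and there is a constant $R>0$ such
that
\begin{equation}\label{E:riesz}
R^{-1}\|c\|_2\le\Big\|\sum_jc_je_j\Big\|_{L_2(Z)}\le R\|c\|_2,
\qquad c\in\ell_2 .
\end{equation}

Let $w_\lambda$ be the multiple of $\cF[g_\lambda]$ which equals $1$ on the
boundary of $\delta B_2$:
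$$
w_\lambda(u)=e^{(\delta^2-|u|^2)/(4\lambda)}.
$$
We denote by $\cH_\lambda$ the Hilbert space $L_2(\R^d,w_\lambda(u)\,du)$,
with inner product $\la\cdot,\cdot\ra_{w_\lambda}$ and norm
$\|\cdot\|_{w_\lambda}$. It contains each $e_j$, because $w_\lambda$ is
integrable. It also contains $\cF[f]/w_\lambda$ for each $f\in PW_Z$, because
$1/w_\lambda$ is bounded on $Z$. Let $V_\lambda$ be the closed linear span of
the $e_j$ in $\cH_\lambda$, and let $P_\lambda$ be the orthogonal projection
onto $V_\lambda$.

\begin{prop}\label{P:interp}
Let $\lambda>0$. For every $a\in\ell_2$ the series
$\sum_ja_jg_\lambda(\cdot-x_j)$ converges in $L_2(\R^d)$ and uniformly on
$\R^d$. If $f\in PW_Z$, there is exactly one $a\in\ell_2$ for which the sum
agrees with $f$ at every $x_k$. This sum, the \emph{Gaussian interpolant}
$I_\lambda(f)$, satisfies
\begin{equation}\label{E:projection}
\cF[I_\lambda(f)]=w_\lambda\,P_\lambda\big(\cF[f]/w_\lambda\big).
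\end{equation}
\end{prop}

Our main result is the following.

\begin{thm}\label{T:main}
Let $Z\subset\R^d$ be bounded and measurable, with $\delta B_2\subset Z$ for
some $\delta>0$, and let $(x_j:j\in\N)$ be a Riesz-basis sequence for
$L_2(Z)$. If $0<\beta\le\delta$ and $f\in PW_{\beta B_2}$, then
$$
\lim_{\lambda\to0^+}I_\lambda(f)=f
\quad\text{in $L_2(\R^d)$ and uniformly on $\R^d$.}
$$
Moreover, there is a constant $C$, depending only on $d$, $\delta$, $m(Z)$ and
$R$, such that
\begin{equation}\label{E:rate}
\|f-I_\lambda(f)\|_2+\|f-I_\lambda(f)\|_\infty
\le C\,e^{(\beta^2-\delta^2)/(4\lambda)}\|f\|_2,\qquad0<\lambda\le1 .
\end{equation}
\end{thm}

\begin{rems}
(i) In \cite[Theorem 3.6]{BSS} it is assumed in addition that $Z\subset B_2$
is convex and symmetric, that $\sqrt{2/3}<\delta\le1$, and that
$\beta<\sqrt{3\delta^2-2}$. Since $3\delta^2-2\le\delta^2$ for $\delta\le1$,
that theorem is contained in Theorem \ref{T:main}. So is the endpoint case
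$\beta=\delta=1$ noted after it, which for $d=1$ is the recovery theorem of
\cite{SS}.

The rate in \cite{BSS} and \cite{Ha} is
$e^{(\beta^2+2-3\delta^2)/(4\lambda)}$. The argument of \cite{BSS} twice
replaces $\cF[g_\lambda]$ by its minimum on $B_2$, each time at the cost of a
factor $e^{(1-\delta^2)/(4\lambda)}$, and this accounts for the difference
from \eqref{E:rate}. Below, a lower bound for $\cF[g_\lambda]$ on all of $Z$
serves only to construct the interpolant.

(ii) The range $\beta\le\delta$ cannot be enlarged in general. Take
$Z=[-\delta,\delta]^d$, and let $(x_j)$ enumerate $(\pi/\delta)\mathbb Z^d$.
If $\beta>\delta$ and $0\ne h\in PW_{(\beta-\delta)B_2}$, then
$h(x)\sin(\delta x^{(1)})$, where $x^{(1)}$ is the first coordinate of $x$, is
a nonzero element of $PW_{\beta B_2}$ which vanishes at every $x_j$.

(iii) Riesz-basis sequences exist for cubes, which Theorem \ref{T:main} admits
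in every dimension, and more generally for centrally symmetric convex
polytopes all of whose faces are centrally symmetric \cite{DL}. According to
recent preprints of Ortega-Cerd\`a \cite{OC} and Wan \cite{Wa}, they do not
exist for balls when $d\ge2$. The case $Z=\delta B_2$ can still be treated by
using frames; see the remark at the end of the paper.
\end{rems}

\section{Proof of the main result}\label{S:proof}

We first transfer \eqref{E:riesz} to $\cH_\lambda$. Divide $\R^d$ into a grid
of cubes $Q$ of diameter $\delta$. If $y$ is the centre of $Q$, then
$Q\subset y+Z$. Since $e_j(y+u)=e_j(y)e_j(u)$ and $|e_j(y)|=1$, every finitely
supported sequence $c$ satisfies
$$
\Big\|\sum_jc_je_j\Big\|_{L_2(Q)}
\le\Big\|\sum_jc_je_j(y)\,e_j\Big\|_{L_2(Z)}\le R\|c\|_2 .
$$
Summing over the cubes for the upper bound, and integrating over $Z$ alone for
the lower bound, we obtain
\begin{equation}\label{E:weighted}
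k_\lambda\|c\|_2\le\Big\|\sum_jc_je_j\Big\|_{w_\lambda}\le K_\lambda\|c\|_2,
\end{equation}
where $k_\lambda=R^{-1}(\inf_Zw_\lambda)^{1/2}>0$ and
$K_\lambda=R\big(\sum_Q\sup_Qw_\lambda\big)^{1/2}<\infty$. Hence
$c\mapsto\sum_jc_je_j$ is an isomorphism from $\ell_2$ onto $V_\lambda$.

\begin{proof}[Proof of Proposition \ref{P:interp}]
Write $w=w_\lambda$, and put $Jh=\cF^{-1}[wh]$ for $h\in\cH_\lambda$. We have
$\|wh\|_2\le\|w\|_\infty^{1/2}\|h\|_w$ and
$\|wh\|_1\le\|w\|_1^{1/2}\|h\|_w$. So, by \eqref{E:norms}, $J$ maps
$\cH_\lambda$ boundedly into $L_2(\R^d)$ and into the space of bounded
continuous functions. By \eqref{E:gauss} and \eqref{E:inversion},
\begin{equation}\label{E:J}
g_\lambda(\cdot-x_j)=\kappa\,Je_j
\qquad\text{and}\qquad
(Jh)(x_k)=(2\pi)^{-d}\la h,e_k\ra_w,
\end{equation}
where $\kappa=(\pi/\lambda)^{d/2}e^{-\delta^2/(4\lambda)}$.

The first identity shows that $\sum_ja_jg_\lambda(\cdot-x_j)$ converges, in
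$L_2(\R^d)$ and uniformly, to $Jp$, where $p=\kappa\sum_ja_je_j$. Here
$a\mapsto p$ is a bijection from $\ell_2$ onto $V_\lambda$. Now $f=J\varphi$
with $\varphi=\cF[f]/w$. By the second identity, $Jp$ agrees with $f$ at every
$x_k$ if and only if $\varphi-p$ is orthogonal to every $e_k$, that is, if and
only if $p=P_\lambda\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Fix $0<\lambda\le1$, and set
$$
w=w_\lambda,\qquad\varphi=\cF[f]/w,\qquad r=\varphi-P_\lambda\varphi,
\qquad E=wr.
$$
By \eqref{E:projection}, $E=\cF[f-I_\lambda(f)]$, and
\begin{equation}\label{E:orth}
\int_{\R^d}E\,\overline p=\la r,p\ra_w=0,\qquad p\in V_\lambda .
\end{equation}
Outside $Z$ we have $|u|\ge\delta$, and therefore $w\le w_1\le1$. The
Cauchy--Schwarz inequality thus gives
\begin{equation}\label{E:tail}
\int_{\R^d\setminus Z}|E|\,|h|=\int_{\R^d\setminus Z}|r|\,|h|\,w
\le\|r\|_w\|h\|_{w_1},\qquad h\in\cH_1 .
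\end{equation}
Put $K=RK_1$, a constant independent of $\lambda$ and $f$.

\medskip\noindent
{\bf Step 1.} $\|E\|_{L_2(Z)}\le K\|r\|_w$.

Expand $E|_Z=\sum_jc_je_j$ in $L_2(Z)$, with $\|c\|_2\le R\|E\|_{L_2(Z)}$, and
let $p_n=\sum_{j\le n}c_je_j$. Applying \eqref{E:orth}, then \eqref{E:tail},
and then \eqref{E:weighted} for the weight $w_1$, we find that
$$
\Big|\int_ZE\,\overline{p_n}\Big|
=\Big|\int_{\R^d\setminus Z}E\,\overline{p_n}\Big|
\le\|r\|_w\|p_n\|_{w_1}
\le K\|r\|_w\|E\|_{L_2(Z)} .
$$
The left-hand side tends to $\|E\|_{L_2(Z)}^2$ as $n\to\infty$, and the claim
follows.

\medskip\noindent
{\bf Step 2.} $\|r\|_w\le K\|\varphi\|_2$.

Indeed, $r$ is orthogonal to $P_\lambda\varphi$, and $\varphi$ vanishes
outside $Z$. So, by Step 1,
$$
\|r\|_w^2=\la r,\varphi\ra_w=\int_ZE\,\overline\varphi
\le K\|r\|_w\|\varphi\|_2 .
$$

\medskip\noindent
{\bf Step 3.} Conclusion.

We estimate $E$ on $Z$ by Step 1. Outside $Z$ we use $|E|^2\le|r|^2w$ for the
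$L_2$-norm, and \eqref{E:tail} with $h=1$ for the $L_1$-norm. This yields
$$
\|E\|_2\le(K+1)\|r\|_w,\qquad
\|E\|_1\le\big(m(Z)^{1/2}K+\|w_1\|_1^{1/2}\big)\|r\|_w .
$$
By \eqref{E:norms} and Step 2 there is therefore a constant $C'$, depending
only on $d$, $\delta$, $m(Z)$ and $R$, such that
\begin{align*}
\|f-I_\lambda(f)\|_2+\|f-I_\lambda(f)\|_\infty
&\le C'\|\varphi\|_2\\
&=C'\Big(\int_{\beta B_2}e^{(|u|^2-\delta^2)/(2\lambda)}
|\cF[f](u)|^2\,du\Big)^{1/2}.
\end{align*}
Replacing $|u|$ by $\beta$ in the exponent gives \eqref{E:rate}, and hence the
convergence when $\beta<\delta$. When $\beta=\delta$, the exponential factor
is at most $1$ and tends to $0$ for $|u|<\delta$, so the integral tends to $0$
by dominated convergence.
\end{proof}

\begin{rem}
Proposition \ref{P:interp} and Theorem \ref{T:main} remain true if $(e_j)$ is
only a frame for $L_2(Z)$ and $\inf_{j\ne k}|x_j-x_k|>0$. For a frame there is
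an $R$ such that the upper bound in \eqref{E:riesz} holds, and such that each
$h\in L_2(Z)$ has some expansion $\sum_jc_je_j$ with
$\|c\|_2\le R\|h\|_{L_2(Z)}$ (see \cite{Yo}). We used nothing else about the
$e_j$, except for the lower bound in \eqref{E:weighted}, where any positive
constant will do. By \eqref{E:J}, that bound amounts to
$$
\sum_{j,k}c_j\overline{c_k}\,g_\lambda(x_k-x_j)\ge\theta\|c\|_2^2
$$
for some $\theta>0$ and all finitely supported $c$. Narcowich and Ward
\cite{NW} proved this inequality for every separated sequence, with $\theta$
depending only on $d$, $\lambda$ and the separation.
\end{rem}

\end{document}
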